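\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tensor powers and the Eisenbud--Huneke--Ulrich conjecture]{Tensor powers of the linear strand and \\ the Eisenbud--Huneke--Ulrich conjecture}
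\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yang's theorems on the powers and the regularity of an $\m$-primary ideal $I$ whose resolution is virtually linear for $p$ steps. An explicit cycle shows that $I^k/I^{k+1}$ is a quotient of the $k$-th homology of a tensor power of the linear strand, and the cohomology of line bundles on projective space bounds the degrees of that homology. No Schur complexes or spectral sequences are needed. The argument bounds the regularity of every power of $I$, and a second choice of cycle proves the Eisenbud--Huneke--Ulrich conjecture over an arbitrary field.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $K$ be a field, let $S = K[x_0,\dots,x_n]$ with $n \ge 1$, and let $\m = (x_0,\dots,x_n)$. Fix an $\m$-primary ideal $I$ generated by forms of a single degree $d$. In the $i$-th module of the minimal free resolution of $I$, the generators of degree $d+i$ span a free summand $L_i$. These summands form the linear strand, and for $p \ge 0$ we consider its initial part
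\begin{equation}\label{eq:strand}
    L_p \lra L_{p-1} \lra \cdots \lra L_0 \lra I \lra 0.
\end{equation}
The resolution of $I$ is \textbf{linear for $p$ steps} if (\ref{eq:strand}) is exact. Following Yang \cite{Y1}, we call it \textbf{virtually linear for $p$ steps} under the weaker condition that the associated sequence of sheaves on $\PP^n$ is exact. Eisenbud, Huneke, and Ulrich predicted how quickly linear syzygies force the powers of $I$ to become powers of $\m$.

\begin{conjecture}[{\cite[Conjecture~1.4]{EHU}}]\label{conj:EHU}
    Let $p \ge 1$. An $\m$-primary ideal $I$ whose resolution is linear for $p$ steps satisfies $I^t = \m^{td}$ whenever $t \ge n/p$.
\end{conjecture}

\noindent They settled the case of monomial ideals and the case $p \ge n/2$ \cite[Theorem~8.1, Corollary~7.7]{EHU}. Working over $\CC$, Yang obtained the first effective bound valid for all $p$, namely (\ref{eq:yang}) below \cite[Theorem~1.2]{Y1}. Yang then proved the conjecture for $p=1$ \cite[Theorem~A]{Y2}, and finally for all $p$, assuming only virtual linearity \cite[Theorem~1.2]{Y3}. Our main purpose is to give a simpler proof of these statements.

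\begin{theorem}[Yang]\label{thm:powers}
    Suppose that $\operatorname{char} K = 0$ and that the resolution of $I$ is virtually linear for $p \ge 1$ steps. Then $I^t = \m^{td}$ for all $t \ge n/p$. In particular, this equality holds for all
    \begin{equation}\label{eq:yang}
        t \ge \left\lfloor\frac{n}{p+1}\right\rfloor + \left\lfloor\frac{n-1}{p}\right\rfloor.
    \end{equation}
\end{theorem}

\noindent The proof in \cite{Y1} passes through symmetric and exterior powers of complexes and a separate theorem on regularity. The proof in \cite{Y3}, the shortest that we know of, combines two lemmas of \cite{Y1} with exact sequences of hook Schur complexes and the hypercohomology spectral sequence of a Koszul-type double complex. Here Theorem~\ref{thm:powers} is a special case of one inequality, which is proved directly.

\begin{theorem}\label{thm:regularity}
    Suppose that $\operatorname{char} K = 0$ and that the resolution of $I$ is virtually linear for $p \ge 0$ steps. For every $t \ge 1$,
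    \[\reg(S/I^t) \le r(d-1)+t-1, \quad \text{where } r = \max\left\{t, \left\lceil \frac{n+t}{p+1}\right\rceil\right\}.\]
\end{theorem}

\noindent For $t = 1$ this is the regularity bound of \cite[Theorem~1.3]{Y1}, and for $tp \ge n$ it is Theorem~\ref{thm:powers}. The characteristic enters at only one point, and it can be removed when the resolution is linear rather than virtually linear. To our knowledge, this gives the first proof of Conjecture~\ref{conj:EHU} in positive characteristic.

\begin{theorem}\label{thm:anyField}
    If the resolution of $I$ is linear for $p \ge 1$ steps, then the conclusions of Theorems~\ref{thm:powers} and~\ref{thm:regularity} hold over every field $K$.
\end{theorem}

All three results come from the complex obtained by replacing $I$ with $S$ in (\ref{eq:strand}):
\begin{equation}\label{eq:C}
    C \colon \quad 0 \lra C_{p+1} \overset{\partial}{\lra} \cdots \overset{\partial}{\lra} C_1 \overset{\partial}{\lra} C_0 \lra 0, \qquad C_0 = S, \quad C_i = L_{i-1} \text{ for } 1 \le i \le p+1.
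\end{equation}
Lemma~\ref{lem:vanishing} shows that $H_k(C^{\otimes r})$ vanishes in high degrees. Lemma~\ref{lem:quotient} shows that it surjects onto $I^k/I^{k+1}$ for $k<r$. The $I$-adic filtration of $S/I^t$ then finishes the proof.

The idea of taking powers of the linear strand, so that the homology sheaves move beyond the range of cohomology on $\PP^n$, is due to Yang \cite[Lemma~4.1]{Y1}, \cite[Lemma~3.1]{Y3}. The chase in Lemma~\ref{lem:vanishing} is standard, see \cite[Appendix~B]{Laz}. That lemma is also in the spirit of the bounds for $\Tor$ in \cite{EHU} and for multiple $\Tor$ in \cite{Chardin}. Our contribution is Lemma~\ref{lem:quotient}, which takes the place of the Schur complexes. It is modelled on the classical isomorphism $\Tor_1^S(S/I,S/I) \cong I/I^2$.

\begin{example}
    Let $e \in C_1$ and $f = \partial e$. The elements
    \[e \otimes 1 - 1 \otimes e \in C^{\otimes 2} \quad \text{and} \quad e \otimes e \otimes 1 - e \otimes 1 \otimes e + 1 \otimes e \otimes e \in C^{\otimes 3}\]
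    are cycles. Keeping only the first term and replacing each $e$ by $f$ sends them to $f$ and $f^2$. We will see that the same rule sends boundaries into $I^2$ and $I^3$, respectively. So if a multiple $g$ times the second cycle is a boundary, then $gf^2 \in I^3$.
\end{example}

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Conventions}
From now on, the resolution of $I$ is virtually linear for $p \ge 0$ steps and $C$ is the complex (\ref{eq:C}). Complexes are indexed homologically, tensor products are taken over $S$, and $I^0 = S$. We write $M_j$ for the degree $j$ part of a graded module $M$. We use three properties of $C$.
\begin{enumerate}
    \item[(C1)] $C_0 = S$ and $\partial(C_1) = I$.
    \item[(C2)] Each $C_i$ is free and generated in degrees at most $d-1+i$.
    \item[(C3)] The complex of sheaves $\widetilde{C}$ on $\PP^n$ is exact in degrees $0,\dots,p$.
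\end{enumerate}
In (C3), exactness in degree $0$ holds because $I$ is $\m$-primary, and exactness in degrees $1,\dots,p$ is the definition of virtual linearity.

\subsection{Tensor products of complexes}
The $i$-th term of $C^{\otimes r}$ is the direct sum of the modules $C_{i_1} \otimes \cdots \otimes C_{i_r}$ with $i_1 + \cdots + i_r = i$. On such a summand the differential is
\[\partial(u_1 \otimes \cdots \otimes u_r) = \sum_{a=1}^r (-1)^{i_1 + \cdots + i_{a-1}}\, u_1 \otimes \cdots \otimes \partial u_a \otimes \cdots \otimes u_r.\]

\subsection{Cohomology and regularity}
We need the following textbook facts \cite[Theorems~III.2.7 and~III.5.1]{Hartshorne}. Every sheaf on $\PP^n$ has $H^{n+1} = 0$. For line bundles, $H^0(\mc{O}_{\PP^n}(j)) = S_j$ and
\begin{equation}\label{eq:lineBundles}
    H^i(\mc{O}_{\PP^n}(j)) = 0 \quad \text{if } 0 < i < n, \text{ or if } i = n \text{ and } j \ge -n.
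\end{equation}
The Castelnuovo--Mumford regularity of a nonzero graded module $M$ of finite length is the largest $j$ with $M_j \ne 0$ \cite[Corollary~4.4]{Eisenbud}.

\section{A regularity bound}\label{sec:regularity}
\begin{lemma}\label{lem:vanishing}
    Let $K$ be any field. If $k \ge 0$ and $r(p+1) > n+k$, then
    \[H_k(C^{\otimes r})_j = 0 \quad \text{for all } j > r(d-1)+k.\]
\end{lemma}
\begin{proof}
    Let $\mc{G}$ be the sheafification of $C^{\otimes r}$, and let $\mc{Z}_i = \ker(\mc{G}_i \to \mc{G}_{i-1})$. By (C3), each stalk of $\widetilde{C}$ is a complex of free modules that is exact except at its left end. Splitting it from the right, we see that it is the direct sum of a contractible complex and a free module in degree $p+1$. Its $r$-th tensor power therefore has homology only in degree $r(p+1) > n+k$. Hence we have short exact sequences
    \begin{equation}\label{eq:ses}
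        0 \lra \mc{Z}_{k+i+1} \lra \mc{G}_{k+i+1} \lra \mc{Z}_{k+i} \lra 0 \quad \text{for } 0 \le i \le n.
    \end{equation}
    By (C2), $\mc{G}_{k+n+1}$ is a direct sum of line bundles $\mc{O}_{\PP^n}(-a)$ with $a \le r(d-1)+k+n+1$, and $j-a \ge -n$ for each of them. Since all terms of $\mc{G}$ are sums of line bundles, (\ref{eq:lineBundles}) gives $H^i(\mc{G}_{k+i+1}(j)) = 0$ for $1 \le i \le n$. Finally, the global sections of $\mc{G}(j)$ form the degree $j$ part of $C^{\otimes r}$. The connecting maps of (\ref{eq:ses}) now give injections
    \begin{align*}
        H_k(C^{\otimes r})_j &= \coker\big(H^0(\mc{G}_{k+1}(j)) \to H^0(\mc{Z}_k(j))\big)\\
        &\hookrightarrow H^1(\mc{Z}_{k+1}(j)) \hookrightarrow H^2(\mc{Z}_{k+2}(j)) \hookrightarrow \cdots \hookrightarrow H^{n+1}(\mc{Z}_{k+n+1}(j)) = 0. \qedhere
    \end{align*}
\end{proof}

\section{Powers of an ideal}\label{sec:powers}
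For $0 \le k < r$, define a degree-preserving $S$-linear map $\mu \colon (C^{\otimes r})_k \to I^k$ as follows. On the summand $C_1^{\otimes k} \otimes C_0^{\otimes (r-k)}$, put
\[\mu(u_1 \otimes \cdots \otimes u_k \otimes 1 \otimes \cdots \otimes 1) = (\partial u_1) \cdots (\partial u_k).\]
On all other summands, put $\mu = 0$.

\begin{lemma}\label{lem:quotient}
    The map $\mu$ induces a graded homomorphism $H_k(C^{\otimes r}) \to I^k/I^{k+1}$. It is surjective if $\operatorname{char} K = 0$.
\end{lemma}
\begin{proof}
    A summand of $(C^{\otimes r})_{k+1}$ can contribute to $\mu\partial$ only if it is obtained from $C_1^{\otimes k} \otimes C_0^{\otimes (r-k)}$ by raising one index. If a factor $C_1$ is raised to $C_2$, then $\mu\partial$ vanishes on that summand, because $\partial^2 = 0$. If a factor $C_0$ is raised to $C_1$, then $\mu\partial$ sends a pure tensor to a product of $k+1$ elements of $I$. Thus $\mu$ sends boundaries into $I^{k+1}$, which proves the first claim.

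    Let $0 \ne f \in I$, choose $e \in C_1$ with $\partial e = f$, and set
    \[z = \sum_{i=0}^k (-1)^i\, e^{\otimes i} \otimes 1 \otimes e^{\otimes (k-i)} \otimes 1^{\otimes (r-k-1)} \in (C^{\otimes r})_k.\]
    Then $fz = \partial\big(e^{\otimes (k+1)} \otimes 1^{\otimes (r-k-1)}\big)$, so $f\,\partial z = 0$. Free $S$-modules are torsion-free, so $z$ is a cycle. Only the term $i = k$ contributes to $\mu(z)$, and hence $\mu(z) = (-1)^k f^k$. In characteristic zero the powers $f^k$ generate $I^k$, by the polarization identity
    \begin{equation}\label{eq:polarization}
        k!\, f_1 \cdots f_k = \sum_{T \subseteq \{1,\dots,k\}} (-1)^{k-|T|} \Big(\sum_{i \in T} f_i\Big)^k.
    \end{equation}
    This proves surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
    Let $j \ge r(d-1)+t$ and $0 \le k \le t-1$. Then $k < r$, $r(p+1) > n+k$, and $j > r(d-1)+k$. Lemmas~\ref{lem:vanishing} and~\ref{lem:quotient} give $(I^k/I^{k+1})_j = 0$. Therefore
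    \[S_j = I_j = (I^2)_j = \cdots = (I^t)_j. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
    If $tp \ge n$, then $t(p+1) \ge n+t$, so $r = t$ in Theorem~\ref{thm:regularity}. Thus $(S/I^t)_{td} = 0$, that is, $\m^{td} \subseteq I^t$. The opposite inclusion holds because $I \subseteq \m^d$.

    It remains to compare $n/p$ with (\ref{eq:yang}). If $p < n$, the right side of (\ref{eq:yang}) is at least $1 + \lfloor (n-1)/p \rfloor = \lceil n/p \rceil$. If $p \ge n$, it equals $0$. In that case every $t \ge 1$ satisfies $t \ge n/p$, and $t = 0$ is trivial.
\end{proof}

\begin{example}
    For $p = 0$, Theorem~\ref{thm:regularity} is sharp for every $t$. Indeed, let $I = (x_0^d,\dots,x_n^d)$. The monomial $x_0^{td-1}(x_1 \cdots x_n)^{d-1}$ has degree $(n+t)(d-1)+t-1$ and does not lie in $I^t$. Examples attaining the bound for $t=1$ and other values of $p$ are given in \cite[Example~3.3]{Y1}.
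\end{example}

\section{Arbitrary characteristic}\label{sec:anyField}
This section is not needed for Theorems~\ref{thm:powers} and~\ref{thm:regularity}. To avoid (\ref{eq:polarization}), we construct a cycle for each product $f_1 \cdots f_k$. The construction imitates the product $df_1 \cdots df_k$ of universal differential forms, see \cite{CQ}.

\begin{lemma}\label{lem:anyField}
    If $C_2 \to C_1 \to C_0$ is exact, then the map $H_k(C^{\otimes r}) \to I^k/I^{k+1}$ of Lemma~\ref{lem:quotient} is surjective over every field.
\end{lemma}
\begin{proof}
    The case $k = 0$ is clear, so let $k \ge 1$ and $f_1,\dots,f_k \in I$. Let $P_i$ be the complex $Se_i \to S$ in degrees $1$ and $0$, with $\partial e_i = f_i$. The element $\zeta_i = e_i \otimes 1 - 1 \otimes e_i$ is a cycle of $P_i \otimes P_i$. Hence $\zeta = \zeta_1 \otimes \cdots \otimes \zeta_k$ is a cycle of degree $k$ in
    \[(P_1 \otimes P_1) \otimes \cdots \otimes (P_k \otimes P_k) = P_1 \otimes (P_1 \otimes P_2) \otimes \cdots \otimes (P_{k-1} \otimes P_k) \otimes P_k.\]
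    Each of the $k+1$ blocks on the right is a complex of free modules of length at most $2$, with $S$ in degree $0$, whose first differential has image in $I$. Since $C_2 \to C_1 \to I \to 0$ is exact, the identity of $S$ lifts to a chain map from each block to $C$. Apply the tensor product of these maps to $\zeta$, and append $1^{\otimes (r-k-1)}$. The result is a cycle $z \in (C^{\otimes r})_k$.

    In each of the $2^k$ terms of $\zeta$, the symbol $e_i$ lies in block $i$ or in block $i+1$. A term contributes to $\mu(z)$ only if each of the first $k$ blocks contains exactly one such symbol. This forces $e_1$ into block $1$, then $e_2$ into block $2$, and so on. Exactly one term qualifies, and it gives $\mu(z) = f_1 \cdots f_k$. These products generate $I^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anyField}]
    Since (\ref{eq:strand}) is exact and $p \ge 1$, Lemma~\ref{lem:anyField} applies. The surjectivity in Lemma~\ref{lem:quotient} was the only place where the proofs of Theorems~\ref{thm:regularity} and~\ref{thm:powers} used the characteristic.
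\end{proof}

\begin{remark*}
    If the resolution is only virtually linear, the proof in Section~\ref{sec:powers} still applies to $I^t$ when $\operatorname{char} K \ge t$, because (\ref{eq:polarization}) is used only for $k < t$. We do not know whether virtual linearity suffices in smaller positive characteristic.
\end{remark*}

\end{document}
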